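\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{Symmetry groups of 3-manifolds and Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group acting on a closed, orientable 3-manifold of Heegaard genus $g \geq 4$ has an abelian subgroup of index at most $Cg$, where $C$ is a universal constant. The linear bound is optimal. We deduce the hyperbolic case from a theorem about arbitrary finite groups: the diameter of a Cayley graph is at most a constant times the order of a largest abelian subgroup.
\end{abstract}

\maketitle

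Let $M$ be a closed, connected, orientable 3-manifold and $\Sigma \subset M$ a Heegaard surface of genus $g \geq 2$. Johnson and Rubinstein~\cite{jr} showed that every finite subgroup of the mapping class group $Mod(M,\Sigma)$ comes from a finite group that acts on $M$ and preserves $\Sigma$. By Hurwitz's theorem, the order of such a group is at most linear in $g$. One of the problems behind their paper is to control all the symmetries of $M$ in terms of its Heegaard splittings, including the symmetries that preserve no Heegaard surface of small genus.

The genus does not bound the order of a symmetry group: the cyclic covers of a hyperbolic surface bundle along its base circle have bounded genus and arbitrarily large deck groups. We will show that Hurwitz's linear bound is restored once an abelian subgroup is set aside. All actions in this paper are smooth and faithful.

\begin{Thm}
\label{mainthm}
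There is a constant $C$ with the following property. Let $M$ be a closed, connected, orientable 3-manifold of Heegaard genus $g$, and assume that $g \geq 4$ or that $M$ is hyperbolic. Then every finite group acting on $M$ has an abelian subgroup of index at most $Cg$.
\end{Thm}

In Section~\ref{backsect} we check that the linear bound cannot be improved, even for free actions on hyperbolic manifolds, and that no bound holds for all manifolds of genus at most three. For hyperbolic manifolds the subgroup can be taken to be cyclic, at almost no cost. We prove the following in Section~\ref{flatsect}:

\begin{Thm}
\label{cyclicthm}
For each $\epsilon > 0$ there is a constant $C_\epsilon$ such that if a finite group $G$ acts on a closed, orientable hyperbolic 3-manifold of Heegaard genus $g$, then either $|G| \leq C_\epsilon g^{1+\epsilon}$ or $G$ has a cyclic subgroup of index at most $C_\epsilon g$.
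\end{Thm}

The mapping class group $Mod(M)$ of a closed hyperbolic 3-manifold is isomorphic to its isometry group~\cite{gmt}, so the two theorems apply to all of $Mod(M)$.

\begin{Coro}
If $M$ is a closed, orientable hyperbolic 3-manifold with a genus $g$ Heegaard splitting, then $Mod(M)$ has an abelian subgroup of index at most $Cg$ and a cyclic subgroup of index at most $C_\epsilon g^{1+\epsilon}$.
\end{Coro}

The main work is in the hyperbolic case. In Section~\ref{hypsect} we use a sweep-out to show that a group $G$ of isometries has a Cayley graph whose diameter is at least a constant times $|G|/g$. It remains to turn a long Cayley graph into a large abelian subgroup. Write $a(G)$ for the largest order of an abelian subgroup of $G$, and $\diam(G,S)$ for the diameter of the Cayley graph of a generating set $S$. Sections~\ref{smallsect} and~\ref{diamsect} are devoted to the following:

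\begin{Thm}
\label{diamthm}
There is a constant $C$ such that $\diam(G,S) \leq C\,a(G)$ for every finite group $G$ and every generating set $S$.
\end{Thm}

Cyclic groups show that this is sharp up to the constant. Finally, in Section~\ref{othersect}, we treat the manifolds that are not hyperbolic, where the prime and torus decompositions supply the abelian subgroup directly.

The proof of Theorem~\ref{diamthm} uses the classification of finite simple groups, and we obtain no explicit value for any of the constants above. We have not been able to decide whether ``abelian'' can be replaced by ``cyclic'' in Theorem~\ref{mainthm} when $M$ is hyperbolic, that is, whether the first alternative in Theorem~\ref{cyclicthm} can be dropped.

\section{Symmetries and Heegaard genus}
\label{backsect}

Most earlier bounds in terms of Heegaard genus concern groups that preserve the splitting. A finite group preserving a Heegaard surface of genus $g \geq 2$ has order at most $48(g-1)$, and Zimmermann has studied the extremal actions~\cite{zim:tet}. Namazi~\cite{nam} and Johnson~\cite{medium} showed that $Mod(M,\Sigma)$ is finite when the Hempel distance of $\Sigma$ is large. These results control $Mod(M)$ when the homomorphism $Mod(M,\Sigma) \rightarrow Mod(M)$ is onto. By Proposition~4 in~\cite{jr}, this happens exactly when all surfaces homeomorphic to $\Sigma$ in $M$ are isotopic to it, and by Scharlemann and Tomova~\cite{st} it happens if the distance exceeds $2g$. We make no assumption of this kind.

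For arbitrary actions, Zimmermann~\cite{zim:jordan} proved an analogue of Jordan's theorem on linear groups: for each compact 3-manifold $M$, the finite groups acting on $M$ have abelian subgroups of index bounded in terms of $M$. For the connected sum of $g$ copies of $S^2 \times S^1$ he gave a Jordan-type bound that is quadratic in $g$~\cite{zim:sum}. When $M$ is hyperbolic, his argument rests on the finiteness of the isometry group and gives no bound in terms of the genus. Theorem~\ref{mainthm} determines the order of growth of the best constant in Zimmermann's theorem.

The principle behind Section~\ref{hypsect} is due to Lackenby~\cite{lack}, who showed that a cover of small Heegaard genus has small Cheeger constant. Breuillard and Tointon~\cite{bt} described the finite groups whose diameter is at least a fixed power of their order, and applied this to regular covers of a fixed manifold; see also Sabatini~\cite{sab}. Here the quotient orbifold $M/G$ is not fixed, and the diameter may be far smaller than any fixed power of $|G|$.

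Eberhard, Maini, Sabatini and Tracey~\cite{emst} recently bounded the diameter of any finite group in terms of the exponents of its abelian sections, the diameters of its composition factors and a power of $\log|G|$. We borrow their way of descending the derived series. Two further points are needed for Theorem~\ref{diamthm}. The logarithmic factors must be removed, and one must allow for the fact that a section of $G$ can have much larger abelian subgroups than $G$ does, as in Olshanskii's examples~\cite{ols}.

\begin{Prop}
\label{sharpprop}
For each odd prime $p$ there is a group of order $p(p-1)$, all of whose abelian subgroups have index at least $p-1$, that acts freely on a closed hyperbolic 3-manifold of Heegaard genus at most $2p+3$. It also acts freely on a torus bundle, of Heegaard genus at most three.
\end{Prop}

\begin{proof}
Let $G = \F_p \rtimes \F_p^\times$ be the affine group of the line. Its abelian subgroups have order at most $p$. Let $F$ be a closed, orientable surface of genus two, let $\xi : \pi_1(F) \rightarrow \F_p$ be onto and let $\zeta$ generate $\F_p^\times$. The mapping class group of $F$ maps onto $Sp_4(\F_p)$, and every coset of the kernel contains a pseudo-Anosov element. Thus there is a pseudo-Anosov map $\phi$ with $\xi \circ \phi_* = \zeta\xi$.

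The mapping torus of $\phi$ is hyperbolic and $\xi$ extends to a homomorphism from its fundamental group onto $G$. The corresponding regular cover is a bundle whose fiber has genus $p+1$, so its Heegaard genus is at most $2(p+1)+1$. For the last statement, take $F$ to be a torus.
\end{proof}

By Theorem~\ref{mainthm}, the genera of these hyperbolic manifolds tend to infinity with $p$.

\section{Hyperbolic manifolds}
\label{hypsect}

From here on, generating sets are symmetric and contain the identity, so $S^r$ is the ball of radius $r$ in the Cayley graph. The letters $C$ and $c$, and the notation $O(\cdot)$, refer to universal positive constants unless we say otherwise.

Hass, Thompson and Thurston~\cite[Section 6]{htt} deform a Heegaard sweep-out to a family of harmonic maps, each of area at most $4\pi(g-1)$. (Bachman, Cooper and White~\cite{bcw} obtain a linear bound by another method.) The mod two 3-chain swept out up to time $t$ is a measurable set whose perimeter is at most the area of the surface at time $t$. We will use their result in this form:

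\begin{Thm}[Hass, Thompson and Thurston~\cite{htt}]
\label{sweepthm}
Let $M$ be a closed, orientable hyperbolic 3-manifold with a genus $g$ Heegaard splitting. There are measurable sets $\Omega_t \subset M$, $-1 < t < 1$, each of perimeter at most $4\pi(g-1)$, whose indicator functions vary continuously in $L^1$ and tend to $0$ and $1$ at the two ends of the interval.
\end{Thm}

Since we have no control over the injectivity radius or the isotropy groups, we need a connected thick part for the quotient orbifold.

\begin{Lem}
\label{thicklem}
There is a constant $\mu > 0$ such that every discrete, cocompact group $\Gamma$ of orientation preserving isometries of $\mathbf{H}^3$ preserves a non-empty, path connected set $X$ with the following property. For each $x \in X$, every element of $\Gamma$ that moves $x$ less than $\mu$ has finite order, and at most $120$ elements move $x$ less than $\mu/2$.
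\end{Lem}

\begin{proof}
By the Margulis lemma we can choose $\mu$ so that, for each $x$, the elements moving $x$ at most $\mu$ generate an elementary group $E_x$. There are no parabolics, so $E_x$ either preserves a line or is one of $A_4$, $S_4$, $A_5$.

For a line $\ell$, let $U_\ell$ be the set of points moved less than $\mu$ by some element with axis $\ell$ whose order is infinite or at least six. If $U_\ell$ is not empty, it is a round open tube about $\ell$. These tubes form a locally finite family. Their closures are disjoint, because all the elements of $E_x$ whose order is infinite or at least six have the same axis. Let $X$ be the complement of the tubes. The boundary of each tube is a connected subset of $X$, so $X$ is non-empty and path connected.

If $x \in X$ then every element moving $x$ less than $\mu$ has order at most five. The last claim is clear if $|E_x| \leq 60$, so assume $E_x$ preserves a line $\ell$. If $\alpha$ and $\beta$ move $x$ less than $\mu/2$ and act in the same way on the ends of $\ell$, then $\alpha^{-1}\beta$ fixes both ends and has order at most five. It is therefore one of the $60$ rotations about $\ell$ through a multiple of $2\pi/60$.
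\end{proof}

\begin{Prop}
\label{cayleyprop}
Let $G$ be a non-trivial group of orientation preserving isometries of a closed, orientable hyperbolic 3-manifold $M$ of Heegaard genus $g$. Then $G$ has a generating set $S$ such that
$$|G| \leq C g \diam(G,S).$$
\end{Prop}

\begin{proof}
Let $\Gamma$ be the group of all lifts of elements of $G$ to $\mathbf{H}^3$, let $Y \subset M$ be the image of the set $X$ from Lemma~\ref{thicklem}, and put $r = \mu/20$. Because $\pi_1(M)$ is torsion free, every ball of radius $3r$ centered in $Y$ is embedded.

Choose a maximal collection of points $z_1,\dots,z_n \in Y$ whose $G$-orbits are pairwise at distance at least $r$. Let $V = G \times \{1,\dots,n\}$, with the free left action of $G$. For $v = (\gamma,i)$, write $z_v = \gamma z_i$ and let $B_v$ be the open ball of radius $r$ about $z_v$. Call $v$ and $w$ \textit{adjacent} if $d(z_v,z_w) < 2r$, allowing $v = w$. The balls $B_v$ cover the connected set $Y$, so the resulting graph is connected.

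Each point of $M$ is within $3r$ of $z_v$ for at most a universal number $N$ of vertices $v$. Indeed, the number of indices $i$ that occur is bounded by the size of an $r$-separated set in a ball of radius $3r$ in $\mathbf{H}^3$. For each $i$, at most $120$ elements $\gamma$ occur, by Lemma~\ref{thicklem}. In particular, each vertex is adjacent to at most $N$ vertices.

Choose a connected set $T \subset V$ that contains one vertex from each orbit, and a vertex $v_0 \in T$. Let $S$ be the set of $s \in G$ such that a vertex of $T$ is adjacent to a vertex of $sT$. This set is symmetric, contains the identity and generates $G$. Let $D = \diam(G,S)$.

By Theorem~\ref{sweepthm} and the intermediate value theorem, there is a set $\Omega \subset M$ of perimeter at most $4\pi(g-1)$ such that the proportion of $B_{\gamma v_0}$ lying in $\Omega$, averaged over $\gamma \in G$, is one half. Let $\delta(v,w)$ be the probability that exactly one of two independent, uniformly distributed points of $B_v$ and $B_w$ lies in $\Omega$. The function $\delta$ satisfies the triangle inequality, and
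\begin{equation}
\label{halfeq}
\sum_{\gamma, x \in G} \delta(\gamma v_0, \gamma x v_0) = \tfrac{1}{2}|G|^2.
\end{equation}

If $v$ and $w$ are adjacent then $B_v$ and $B_w$ lie in the open ball $B$ of radius $3r$ about $z_v$. The relative isoperimetric inequality in this ball gives
$$\delta(v,w) \leq C \vol(B \cap \Omega) \vol(B \setminus \Omega) \leq C' \operatorname{Per}(\Omega; B),$$
where the last term is the perimeter of $\Omega$ inside $B$. Thus the sum $\Delta$ of $\delta(v,w)$ over all ordered adjacent pairs is at most $4\pi C'N^2(g-1)$.

For $s \in S$, join $v_0$ to $sv_0$ by a simple path in $T$, then one step, then a simple path in $sT$. Within each of these three parts, the steps begin at vertices in distinct orbits. Translating the path by all the elements of $G$, we get $\sum_\gamma \delta(\gamma v_0, \gamma s v_0) \leq 3\Delta$. Each $x \in G$ is a product of $D$ elements of $S$, so $\sum_\gamma \delta(\gamma v_0, \gamma x v_0) \leq 3D\Delta$. By~(\ref{halfeq}), we conclude that $|G| \leq 6D\Delta$.
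\end{proof}

The averaging in the last paragraph follows the proof by Babai and Szegedy~\cite{bsz} that a Cayley graph of small diameter expands.

\section{Groups of large diameter}
\label{flatsect}

We need the following consequence of the structure theorem for approximate groups~\cite{bgt}. It is the case $\beta = 3/4$ of Theorem~1.3 in~\cite{bt}.

\begin{Thm}[Breuillard and Tointon~\cite{bt}]
\label{btthm}
For each $\epsilon > 0$ there is an integer $k$ such that if $G$ is a finite group and $D = \diam(G,S) \geq (|G|/|S|)^\epsilon$, then $G$ has a normal subgroup $H$, whose elements have length at most $kD^{3/4}$, such that $G/H$ has an abelian subgroup of rank and index at most $k$.
\end{Thm}

The fact that $k$ does not depend on $|S|$ allows us to ignore everything that happens on scales below $\sqrt{D}$.

\begin{Lem}
\label{flatlem}
For each $\kappa > 0$ there is a constant $c_\kappa > 0$ with the following property. If $D = \diam(G,S)$, $r = \lceil \sqrt{D} \rceil$ and $|G| \leq D^\kappa |S^r|$, then $G$ has an element of order at least $c_\kappa D$.
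\end{Lem}

\begin{proof}
We may assume $D$ is large in terms of $\kappa$. The diameter of $G$ with respect to $S^r$ is $\lceil D/r \rceil$, which lies between $D^{1/3}$ and $2\sqrt{D}$. Apply Theorem~\ref{btthm} to $S^r$ with $\epsilon = 1/(3\kappa)$. The elements of $H$ have $S$-length at most $4kD^{7/8}$, so $G/H$ has diameter at least $D/2$ with respect to $S$.

Let $A \subset G/H$ be the abelian subgroup and $m$ its exponent. Every coset of $A$ has a representative of length less than $k$, so by Schreier's lemma $A$ is generated by elements of length at most $2k$. Since $D$ is large, $m \geq 2$. Adjoin these generators one at a time, discarding the redundant ones, and let $n_1, n_2, \dots$ be the successive indices. Then $2 \leq n_i \leq m$, which implies $n_i/\log n_i \leq 2m/\log m$. Since $\prod n_i = |A| \leq m^k$, we have $\sum n_i \leq 2km$.

Every element of $A$ is a product of at most $\sum n_i$ of the generators, so $D/2 \leq k + 4k^2m$. Finally, $A$ contains an element of order $m$, and any lift of it to $G$ has order at least $m$.
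\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclicthm}]
Dinkelbach and Leeb~\cite{dl} proved that a smooth action of a finite group on a closed hyperbolic 3-manifold is conjugate to an isometric action. Passing to a subgroup of index at most two only changes the constants, so we may assume $G$ consists of orientation preserving isometries. Proposition~\ref{cayleyprop} gives a generating set of diameter $D \geq |G|/(Cg)$. If $|G| > (Cg)^{1+\epsilon}$ then $|G| \leq D^\kappa$ with $\kappa = (1+\epsilon)/\epsilon$. By Lemma~\ref{flatlem}, $G$ has a cyclic subgroup of index at most $Cg/c_\kappa$.
\end{proof}

\section{Groups with small abelian subgroups}
\label{smallsect}

In this section we describe what a bound on $a(G)$ implies about the soluble subgroups of $G$ and about its simple sections. All groups are finite. We write $F(X)$ for the Fitting subgroup of $X$, and $O_p(X)$ for its Sylow $p$-subgroup. Note that $a(F(X)) = \prod_p a(O_p(X))$. We will use four standard facts:

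\begin{enumerate}
\item[(a)] If a group maps onto $Y$, then a minimal subgroup mapping onto $Y$ meets the kernel inside its own Frattini subgroup, and so in a nilpotent group.
\item[(b)] (P\'alfy~\cite{palfy}, Wolf~\cite{wolf}) A soluble group acting faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^{9/4}$.
\item[(c)] (Gasch\"utz) If $X$ is soluble then $X/F(X)$ acts faithfully and completely reducibly on $F(X)/\Phi(X)$, which is a direct sum of vector spaces over prime fields. Together with (b), this gives $|X| \leq |F(X)|^{13/4}$.
\item[(d)] (Thompson~\cite[Theorem 5.3.11]{gor}) Every $p$-group $P$ has a characteristic subgroup $B$ such that $B/Z(B)$ is elementary abelian and every non-trivial automorphism of $P$ of order prime to $p$ acts non-trivially on $B$.
\end{enumerate}

\begin{Lem}
\label{isotropiclem}
Let $W$ be an irreducible $\F_pH$-module. There is a subspace $U \subset W$ with $|U| \geq |W|^{1/4}$ on which every $H$-invariant alternating bilinear form vanishes.
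\end{Lem}

\begin{proof}
We may assume there is a non-zero invariant alternating form $\beta_0$, which is then non-degenerate. Let $E$ be the field $\operatorname{End}_H(W)$ and $d = \dim_E W$. Taking adjoints with respect to $\beta_0$ is an automorphism of $E$ of order at most two, and its fixed field $E_0$ satisfies $|E_0| \geq |E|^{1/2}$. Every invariant form can be written $\beta(x,y) = \beta_0(x,\alpha y)$ with $\alpha \in E$, so $\beta(bx,y) = \beta(x,by)$ for $b \in E_0$.

If $\beta$ is alternating, it vanishes on each line $E_0x$. For odd $p$ this follows from $\beta(x,bx) = \beta(bx,x) = -\beta(x,bx)$. For $p = 2$, write $b = b_1^2$ and note that $\beta(x,bx) = \beta(b_1x,b_1x) = 0$.

Let $U$ be a maximal $E_0$-subspace on which all the invariant alternating forms vanish, with $E_0$-basis $x_1,\dots,x_u$. The vectors $y$ with $\beta_0(x_i,\alpha y) = 0$ for all $i$ and all $\alpha \in E$ form a subspace of index at most $|E|^u$. Any such $y$ could be adjoined to $U$, so this subspace is contained in $U$. Thus $|E|^{d-u} \leq |E_0|^u$, so $u \geq d/2$ and $|U| \geq |E|^{d/4}$.
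\end{proof}

\begin{Lem}
\label{fittinglem}
If $X$ is soluble then $|X : F(X)| \leq a(X)^{39}$.
\end{Lem}

\begin{proof}
We first show that a soluble group $Q$ of automorphisms of a $p$-group $P$, of order prime to $p$, satisfies $|Q| \leq a(P)^{12}$. Take $B \subset P$ as in (d), let $Z = Z(B)$ and let $Q_1$ be the centralizer of $Z$ in $Q$. Since the action is coprime, $Q/Q_1$ acts faithfully on $Z/Z^p$, which has order at most $a(P)$, and $Q_1$ acts faithfully and completely reducibly on $W = B/Z$.

Choose irreducible $Q_1$-submodules $W_1,\dots,W_t$ of $W$ so that each irreducible submodule is isomorphic or dual to exactly one of them. Then $Q_1$ acts faithfully on $\bigoplus W_i$. The commutator map $W \times W \rightarrow Z$ is bilinear, alternating and $Q_1$-invariant, with values in an elementary abelian group. It vanishes on $W_i \times W_j$ for $i \neq j$, because these modules are not dual. Choose $U_i \subset W_i$ by Lemma~\ref{isotropiclem}. The preimage of $\bigoplus U_i$ in $B$ is abelian, so $\prod |W_i| \leq a(P)^4$. By (b), $|Q| \leq a(P)^{45/4}$.

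Now let $X_p$ be the group induced by $X$ on the $p$-part of $F(X)/\Phi(X)$. It acts completely reducibly, so $F(X_p)$ has order prime to $p$ and lies in the image of a Hall $p'$-subgroup of $X$. This image is a quotient of the group that the Hall subgroup induces on $O_p(X)$, so $|F(X_p)| \leq a(O_p(X))^{12}$. By (c), we have $|X_p| \leq a(O_p(X))^{39}$ and $|X : F(X)| \leq \prod_p |X_p| \leq a(F(X))^{39}$.
\end{proof}

A soluble group can be larger than any fixed power of $a(X)$. The next lemma confines the excess to a section of small exponent.

\begin{Lem}
\label{exponentlem}
There is a constant $\kappa$ such that every soluble group $X$ has subgroups $A \triangleleft N$ for which $N/A$ has exponent at most $a(X)^{1/10}$ and $|X| \leq a(X)^\kappa |N/A|$.
\end{Lem}

\begin{proof}
By Lemma~\ref{fittinglem} it is enough to treat $F(X)$. Taking the direct product over all primes, it is then enough to treat a $p$-group $P$. Let $A$ be a maximal abelian normal subgroup of $P$, written additively, with $|A| = p^k$. It is its own centralizer, so $P/A$ embeds in $Aut(A)$. Fix $k_0 \geq 21$ such that $k \leq 2^{k/20}$ whenever $k \geq k_0$. If $k < k_0$ then $|P| \leq |A|^{k+1} \leq |A|^{k_0}$, and we take $N = A$.

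Otherwise, put $t = \lfloor k/20 \rfloor$ and let $N$ be the centralizer of $p^tA$ in $P$. The group $p^tA$ has rank at most $k/(t+1) \leq 20$, so $|P : N| \leq |A|^{20}$ and $|P| \leq |A|^{21}|N/A|$.

An element of $N$ acts on $A$ as $1 + \nu$, where $p^t\nu = 0$ and $\nu^k = 0$. Let $j = t + \lfloor \log_p k \rfloor$. For $0 < i < k$, the coefficient $\binom{p^j}{i}$ is divisible by $p^t$, so $(1+\nu)^{p^j} = 1$. Thus the exponent of $N/A$ is at most $p^tk \leq |A|^{1/10}$.
\end{proof}

Babai's conjecture on the diameters of simple groups is open for classical groups of large rank. The following lemma lets us use a much weaker bound in its place.

\begin{Lem}
\label{lielem}
There is a constant $\kappa$ such that if a simple group $T$ of Lie type is a section of $G$, then $|T| \leq a(G)^\kappa$.
\end{Lem}

\begin{proof}
Let $T$ be defined over $\F_q$, of characteristic $p$. It has an element of order at least $(q-1)/2$, so $q \leq 2a(G)+1$. This proves the lemma when the rank is bounded, and we may assume $T$ is classical with natural module of dimension $n \geq 100$.

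Then $T$ contains $SL_k(q)$ for $k = \lfloor n/2 \rfloor - 2$. Hence it contains $L = SL_m(Q)$, where $Q = q^2$ and $m$ is the largest multiple of six with $2m \leq k$. We have $m \geq n/10$, so $|T| \leq Q^{50m^2}$. By the choice of $m$ and $Q$, the group $L$ contains a scalar matrix $z$ whose order is two or three and is prime to $p$.

Take a minimal subgroup of $G$ that maps onto $L$. The kernel is nilpotent by (a), and we divide by its Hall $p'$-subgroup. This gives a group $E$ with a normal $p$-subgroup $N$ such that $E/N = L$ and no proper subgroup of $E$ maps onto $L$. In particular, $E$ is perfect. The Sylow $p$-subgroups of $E$ embed in $G$, so it suffices to find an abelian $p$-subgroup of $E$ of order at least $Q^{m^2/12}$.

If $N$ is central in $E$ then $N$ is trivial, because $L$ has trivial Schur multiplier. In this case the block unitriangular matrices form an abelian $p$-subgroup of order $Q^{m^2/4}$.

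Otherwise, let $B \subset N$ be minimal among the non-central normal subgroups of $E$, and put $Z = B \cap Z(E)$. Then $W = B/Z$ is a chief factor of $E$, so it is an irreducible $\F_pL$-module. It is non-trivial, since a perfect group that centralizes $Z$ and $B/Z$ centralizes $B$. The commutator map $W \times W \rightarrow Z$ is invariant and alternating, so by Lemma~\ref{isotropiclem}, $B$ has an abelian subgroup of order at least $|W|^{1/4}$. It remains to show that $|W| \geq Q^{m^2/3}$.

Lift $z$ to an element $\tilde{z} \in E$ of the same order. By the Frattini argument, the normalizer of $\langle \tilde{z} \rangle$ maps onto $L$, so it is all of $E$. Then $[E,\tilde{z}] \subset \langle \tilde{z} \rangle \cap N = 1$. Thus $z$ acts trivially on $W$.

By Steinberg's tensor product theorem~\cite[Proposition 5.4.6]{kl}, the endomorphism field of $W$ is a subfield of $\F_Q$, say with $Q^{1/j}$ elements. The dimension of $W$ over this field is $d^j$, where $d \geq m$ is the dimension of a non-trivial, absolutely irreducible $L$-module in characteristic $p$. If $j \geq 2$ then $|W| = Q^{d^j/j} \geq Q^{m^2/2}$. If $j = 1$ then $W$ is not a twist of the natural module or its dual, because $z$ acts trivially. Every other non-trivial irreducible module has dimension at least $m(m-1)/2$~\cite[Proposition 5.4.11]{kl}, so $|W| \geq Q^{m^2/3}$.
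\end{proof}

\section{Bounding the diameter}
\label{diamsect}

To prove Theorem~\ref{diamthm}, we will show that if $a(G)$ is less than the diameter $D$, then the ball of radius $\sqrt{D}$ is large enough for Lemma~\ref{flatlem} to apply. Write $\diam(G)$ for the maximum of $\diam(G,S)$ over all generating sets. We need the following known bounds:

\begin{enumerate}
\item[(e)] (Pyber~\cite{pyber}) For every finite group, $\log|G| = O((\log a(G))^2)$.
\item[(f)] (Babai and Seress~\cite{bs}) A permutation group $G$ of degree $n \geq 2$ has $\diam(G) \leq \exp(O(\sqrt{n\log n}))$.
\item[(g)] (Babai and Seress~\cite[Lemma 5.4]{bs}; see also~\cite{dona}) If $T_1,\dots,T_s$ are non-abelian simple groups, then
$$\diam(T_1 \times \dots \times T_s) \leq Cs^3 \max_i \diam(T_i)^2.$$
\item[(h)] (Breuillard and Tointon~\cite[Corollary 1.4]{bt}) For each $\epsilon > 0$ there is a constant $C_\epsilon$ such that $\diam(T) \leq \max\{|T|^\epsilon, C_\epsilon\}$ for every non-abelian simple group $T$.
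\item[(i)] (Glasby~\cite{glasby}) A non-trivial soluble group $X$ has derived length less than $3\log_2\log_2|X| + 9$.
\end{enumerate}

The first paragraph of the next proof is taken from Section~3 of~\cite{emst}, where it is traced back to Milnor. Lengths are always measured with respect to $S$.

\begin{Lem}
\label{descentlem}
Let $G$ be a non-trivial finite group generated by $S$ and put $\lambda = \log_2|G|$. Let $H \triangleleft G$ be generated by elements of length at most $\ell$, and let $H_\infty$ be the last term of its derived series. Put $\ell' = 4^9\lambda^6(\ell+\lambda)$. Then $H_\infty$ is generated by elements of length at most $\ell'$. Moreover, at least $|H : H_\infty|/a(G)^\kappa$ cosets of $H_\infty$ in $H$ contain an element of length at most $a(G)^{1/10}\lambda\ell'$, where $\kappa$ is the constant in Lemma~\ref{exponentlem}.
\end{Lem}

\begin{proof}
The derived subgroup $H'$ is the normal closure in $G$ of the commutators of the generators of $H$. The conjugates of these commutators by $S^j$ generate subgroups that increase with $j$. Two consecutive subgroups agree for some $j \leq \lambda$, at which point they are normal and equal to $H'$. So $H'$ is generated by elements of length at most $4\ell + 2\lambda$. By induction, $H^{(i)}$ is generated by elements of length at most $4^i(\ell+\lambda)$. Applying (i) to $Y = H/H_\infty$, we see that every term of the derived series is generated by elements of length at most $\ell'$.

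By (a), $Y$ is a quotient of a soluble subgroup of $G$. Apply Lemma~\ref{exponentlem} to that subgroup and take images. This gives subgroups $A \triangleleft N$ of $Y$ such that $N/A$ has exponent $e \leq a(G)^{1/10}$ and $|N/A| \geq |Y|/a(G)^\kappa$.

Let $V_i = Y^{(i)}/Y^{(i+1)}$, written additively, and let $A_i \subset N_i$ be the images in $V_i$ of $A \cap Y^{(i)}$ and $N \cap Y^{(i)}$. Then $eN_i \subset A_i$. In a finite abelian group, the kernel and cokernel of multiplication by $e$ have the same order, so
$$|V_i/eV_i| \geq |N_i/eN_i| \geq |N_i/A_i|.$$
The product of the right hand sides over all $i$ is $|N/A|$.

The group $V_i$ is generated by at most $\log_2|V_i|$ elements of length at most $\ell'$. Hence every coset of $eV_i$ is represented by an element of $H^{(i)}$ of length at most $e\ell'\log_2|V_i|$. Multiplying together one such representative for each $i$ produces at least $|N/A|$ distinct elements of $Y$, each of length at most $e\ell'\lambda$.
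\end{proof}

\begin{proof}[Proof of Theorem~\ref{diamthm}]
Let $D = \diam(G,S)$. We may assume that $D$ is large and that $a(G) \leq D$. Below, $o(1)$ denotes a quantity that tends to zero as $D \rightarrow \infty$, uniformly in $G$ and $S$. By (e), $\lambda = \log_2|G|$ is at most $D^{o(1)}$.

Let $R$ be the largest soluble normal subgroup of $G$. The socle of $G/R$ is a product $T_1 \times \dots \times T_s$ of non-abelian simple groups, possibly with $s = 0$, and its centralizer in $G/R$ is trivial. Every soluble subgroup $X$ of $G/R$ has a soluble preimage in $G$, so $|X : F(X)| \leq D^{39}$ by Lemma~\ref{fittinglem}.

Each $T_i$ contains a minimal non-nilpotent subgroup, and such groups are soluble by Schmidt's theorem. Taking $X$ to be their product shows that $s = O(\log D)$. If $T_i$ is the alternating group $A_n$, then taking $X$ to be a product of $\lfloor n/4 \rfloor$ copies of $A_4$ shows that $n = O(\log D)$, so $\diam(T_i) \leq D^{o(1)}$ by (f). If $T_i$ is of Lie type or sporadic, the same bound follows from Lemma~\ref{lielem} and (h). By (g),
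\begin{equation}
\label{socleeq}
\diam(T_1 \times \dots \times T_s) \leq D^{o(1)}.
\end{equation}

Let $G_1$ be the kernel of the action of $G$ on the set $\{T_1,\dots,T_s\}$. Let $G_2$ be the last term of the derived series of $G_1$ and let $G_3 = G_2 \cap R$. These subgroups are normal in $G$. The group $G_1/R$ lies between $\prod T_i$ and $\prod Aut(T_i)$, and each $Out(T_i)$ is soluble, so $G_2/G_3 \cong \prod T_i$. We consider the four factors of the series $G \supset G_1 \supset G_2 \supset G_3 \supset 1$ in turn.

The group $G/G_1$ is a permutation group of degree $O(\log D)$. By (f), every coset of $G_1$ contains an element of length at most $D^{o(1)}$. By Schreier's lemma, $G_1$ is generated by elements of length at most $D^{o(1)}$.

By Lemma~\ref{descentlem}, at least $|G_1 : G_2|/D^\kappa$ cosets of $G_2$ in $G_1$ contain an element of length at most $D^{1/10+o(1)}$, and $G_2$ is generated by elements of length at most $D^{o(1)}$.

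By~(\ref{socleeq}), every coset of $G_3$ in $G_2$ contains an element of length at most $D^{o(1)}$. By Schreier's lemma again, $G_3$ is generated by elements of length at most $D^{o(1)}$.

Finally, $G_3$ is soluble. By Lemma~\ref{descentlem}, at least $|G_3|/D^\kappa$ of its elements have length at most $D^{1/10+o(1)}$.

Multiplying together one representative from each of the four stages gives at least $|G|/D^{2\kappa}$ distinct elements of length at most $D^{1/10+o(1)}$, which is less than $\sqrt{D}$. Lemma~\ref{flatlem} now produces an element of order at least $c_{2\kappa}D$, so $a(G) \geq c_{2\kappa}D$.
\end{proof}

\section{Non-hyperbolic manifolds}
\label{othersect}

The remaining cases use the equivariant decomposition theorems, as in Zimmermann's argument~\cite{zim:jordan}, together with bounds on the number of pieces. The Heegaard genus enters mainly through the fact that $\pi_1(M)$ is generated by $g$ elements.

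\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $G$ act on $M$. After passing to a subgroup of index at most two, we may assume $G$ preserves the orientation, and we may assume $G$ is non-trivial. If $M$ is hyperbolic then by~\cite{dl} we can take the action to be isometric. Proposition~\ref{cayleyprop} and Theorem~\ref{diamthm} then give $|G| \leq Cg\,a(G)$, as required.

Assume $M$ is not hyperbolic, so $g \geq 4$. Torus bundles, unions of two twisted interval bundles over the Klein bottle, and Seifert fibered spaces whose base orbifold has $\chi \geq 0$ all have genus at most three. (See~\cite{bz} for the last class.) By geometrization there are three cases left. In the first two, we use the fact that the stabilizer in $G$ of an embedded, two-sided surface acts faithfully on that surface.

Suppose $M$ is reducible. By the equivariant sphere theorem~\cite{msy}, there is a sphere that bounds no ball and whose translates are pairwise disjoint or equal. Because $M$ is not $S^2 \times S^1$, parallel translates form linearly ordered stacks. The outermost spheres of the stacks form an invariant family, so every translate is outermost and each stack has at most two spheres.

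Choose one sphere from each stack and consider the dual graph. Suppose it has $n$ edges and first Betti number $b$, and that $v$ of its vertices come from regions that are not simply connected. By Grushko's theorem, $b + v \leq g$. The other regions are punctured 3-spheres with at least three boundary components, so $n \leq 3b + 2v - 3 < 3g$. Thus the stabilizer of a sphere has index at most $6g$. It is isomorphic to a finite subgroup of $O(3)$, so it has an abelian subgroup of index at most $24$.

Next, suppose $M$ is irreducible and its JSJ decomposition is non-trivial. The manifold is not finitely covered by a torus bundle, so by Meeks and Scott~\cite{ms} the union of the JSJ tori can be chosen invariant under $G$. The corresponding splitting of $\pi_1(M)$ is $4$-acylindrical~\cite[Lemma 2.4]{wz}. Weidmann~\cite{weid} proved that a minimal $k$-acylindrical splitting of a non-cyclic, freely indecomposable group with $g$ generators has at most $1 + 2k(g-1)$ vertices. The underlying graph has first Betti number at most $g$, so there are at most $9g$ tori. The stabilizer of one of them preserves a flat metric on it, and the translations form an abelian subgroup of index at most $12$ in this stabilizer.

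Finally, suppose $M$ is Seifert fibered over a hyperbolic orbifold $B$. By~\cite{ms}, $G$ preserves a geometric structure on $M$ and thus its fibration. The orbifold group of $B$ is generated by $g$ elements, and it contains a closed surface group of some finite index $d$. This surface group has rank $2 + d|\chi(B)| \leq 1 + d(g-1)$, so $|\chi(B)| < g$. Every hyperbolic 2-orbifold has $|\chi| \geq 1/84$, so the group induced by $G$ on $B$ has order at most $84g$. The kernel acts faithfully by isometries on a regular fiber, and so has a cyclic subgroup of index at most two.

In each case, $G$ has an abelian subgroup of index at most $Cg$.
\end{proof}

\end{document}
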